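\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[Uniqueness for the multi-species Hele-Shaw flow]{Uniqueness for the multi-species Hele-Shaw flow through topological changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove uniqueness, globally in time and in every dimension $n\ge2$, for the Hele-Shaw free boundary problem obtained as the stiff pressure limit of a porous medium system for several cell populations. The initial state is a saturated zone surrounded by an unsaturated tissue of positive density. Its composition is Lipschitz except in a compact subset of the saturated zone, where it is arbitrary. The system has no comparison principle, and its velocity is discontinuous and in general unbounded. We show that the total strain which the free boundary exerts on a cell nevertheless stays bounded through collisions, the closing of holes and nucleation. We combine this with a log-Lipschitz $L^1$ stability estimate for the Hele-Shaw velocity. As a consequence the porous medium system converges without passing to a subsequence.
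\end{abstract}
\maketitle

\section{Introduction}

We study a tissue made of $N$ cell populations, which are pushed by a common pressure $p$ and grow at different rates:
\begin{equation}\label{system}
\partial_t\rho_i-\nabla\cdot(\rho_i\nabla p)=\rho_iG_i(p)\qquad\text{in }\R^n\times(0,T),\quad i=1,\dots,N.
\end{equation}
Here $n\ge2$, the time $T$ is arbitrary, and each $G_i$ is Lipschitz and nonincreasing with $G_i(0)>0\ge G_i(p_M)$ for some $p_M>0$. In terms of the total density $\rho=\sum_i\rho_i$, the system is closed either by the porous medium law
\begin{equation}\label{Pm}
p=\frac m{m-1}\rho^{m-1}
\end{equation}
or by its limit as $m\to\infty$,
\begin{equation}\label{graph}
\rho\le1,\qquad p\ge0,\qquad p(1-\rho)=0.
\end{equation}

For $N=1$ this limit is well understood. Perthame, Quir\'os and V\'azquez \cite{PQV} proved convergence and uniqueness of the limit. Kim and Po\v z\'ar \cite{KP}, and independently Mellet, Perthame and Quir\'os \cite{MPQ}, identified the limit as a free boundary problem for a saturated zone $\Omega_t$ which expands into a tissue of density $\rho^E<1$. For later work on that free boundary see \cite{CJK,TZ,CKM}. For general $N$ the corresponding problem reads, with $c_i=\rho_i/\rho$,
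\begin{equation}\label{FB}\tag{FB}
\left\{\begin{aligned}
-\Delta p&=g:=\textstyle\sum_jc_jG_j(p)&&\text{in }\Omega_t,\\
V&=|\nabla p|/(1-\rho^E)&&\text{on }\partial\Omega_t,\\
\partial_tc_i-\nabla p\cdot\nabla c_i&=c_i(G_i(p)-g)&&\text{in }\R^n,
\end{aligned}\right.
\end{equation}
where $V$ is the normal velocity, and new components of $\Omega_t$ nucleate wherever $\rho^E$ reaches $1$.

A model of a tumor inside a healthy tissue needs $N\ge2$, and then much less is known. For \eqref{system} and closely related systems, weak solutions with finite $m$ were constructed in \cite{BHIM,GPS,PX}. The case $m=\infty$ was treated in \cite{BPPS} in one dimension and in \cite{LX,D,J1} in any dimension. Jacobs \cite{J2} constructed solutions which have a Lagrangian flow defined almost everywhere. These results are obtained by compactness, and they give convergence along subsequences. To our knowledge, uniqueness for \eqref{system}, \eqref{graph} has remained open when $N\ge2$ and $n\ge2$. If the populations are given different drifts, uniqueness of weak solutions is known to fail already for finite $m$ \cite{CJSY,EP}.

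We prove uniqueness when the exterior density is positive. This assumption does not remove the free boundary or any of its singularities. Informally, we show the following.
\begin{itemize}
\item[(a)] A Lipschitz composition $(c_i)$ stays Lipschitz, whatever topological changes occur.
\item[(b)] An error of size $\delta$ in the growth term changes the velocity by at most $C\delta\log(1/\delta)$, both being measured in $L^1$.
\item[(c)] Hence the weak solution is unique, and it is the limit of the whole family of porous medium solutions.
\end{itemize}

\subsection*{Initial data}
We take $\rho_i^0=c_i^0\rho^0$, where $\rho^0=\chi_{\Omega_0}+\rho^E_0\chi_{\Omega_0^c}$ has the form considered in \cite{KP}. We assume that, for some $\alpha\in(0,1)$,
\begin{equation}\label{initial}
\begin{aligned}
&\Omega_0\text{ is open and bounded, possibly empty, and }\partial\Omega_0\in C^{1,1},\\
&\rho_0^E\in C^\alpha(\R^n),\quad 0<\rho_0^E<1,\quad\rho_0^E(x)\to0\text{ as }|x|\to\infty,\\
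&c_i^0\ge0\text{ are Borel functions with }\textstyle\sum_ic_i^0=1,\\
&c_i^0\text{ is Lipschitz on }\R^n\setminus Z\text{ for some compact }Z\subset\Omega_0.
\end{aligned}
\end{equation}
For example, a tumor may occupy an arbitrary measurable subset of $Z$, with healthy cells everywhere else. Our main result is the following. Weak solutions are defined in Definition~\ref{def:weak}.

\begin{theorem}\label{main}
Let $(\rho_i,p)$ be a weak solution of \eqref{system}, \eqref{graph} with initial data satisfying \eqref{initial}.
\begin{itemize}
\item[(a)] (Theorem~\ref{th:unique}) It is the only weak solution with these data. Within the class \eqref{initial}, $\rho$ and $\nabla p$ depend H\"older continuously in $L^1$ on the data.
\item[(b)] (Proposition~\ref{pr:hitting}) The time at which the saturated zone reaches a point is a H\"older continuous function of the point.
\item[(c)] (Proposition~\ref{pr:lagr}, Theorem~\ref{th:lip}) Every point $(x,t)$ is reached by exactly one trajectory of $-\nabla p$. Its starting point $Y(x,t)$ and the fractions $c_i(x,t)$ are Lipschitz in $x$, uniformly in $t\le T$, on $\{\dist(Y,Z)\ge\ell\}$ for every $\ell>0$. If $Z=\emptyset$ they are Lipschitz in all of $\R^n$.
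\item[(d)] (Corollary~\ref{cor:limit}) Any family of solutions of \eqref{system}, \eqref{Pm} with uniformly bounded pressures, whose initial data converge to $(\rho^0_i)$ in $L^1_{\rm loc}$, converges to $(\rho_i,p)$ as $m\to\infty$.
\end{itemize}
\end{theorem}

Part (c) appears to be new even for $N=1$. The velocity $-\nabla p$ jumps across the free boundary, and it blows up when a hole closes or two fronts meet. The problem is therefore out of reach of Yudovich's uniqueness argument \cite{Y}, which we use only near the image of $Z$. The other main ingredient, Theorem~\ref{th:velocity}, concerns the total density alone. It holds for arbitrary measurable data, vacuum included.

\begin{remark}
The positivity of $\rho^E_0$ cannot be dropped from (c). When an empty spherical hole closes, a whole sphere of cells arrives at one point, so that $Y$ becomes discontinuous. We do not know whether (a) holds when the tumor expands into vacuum. We also do not treat compositions which are discontinuous at $\partial\Omega_0$ or outside $\Omega_0$.
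\end{remark}

\subsection*{A formal computation of the strain}
Near a smooth part of the free boundary a cell has speed $|\nabla p|=(1-\rho^E)V$. The front is faster, so it leaves the cell behind. While the distance between them grows from $r$ to $2r$, we have $\int p\,dt\lesssim r^2$ and $|D^2p|\lesssim p/r^2$. Thus each dyadic scale contributes $O(1)$ to the strain $\int|D^2p|\,dt$. This alone would make the flow H\"older continuous, which is not enough for uniqueness.

The point is that these contributions are summable. The function $\int_0^tp\,ds$ solves an obstacle problem, and by Caffarelli's alternative \cite{Caf} a cell passes through two regimes. In the first, the free boundary is $C^{1,\kappa}$ around the cell, and the contributions form a geometric series. In the second, the unsaturated set is thin at all scales. The contribution of a scale is then bounded by the volume fraction of that set, and these fractions are summable by a monotonicity argument.

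\subsection*{Outline}
Section~\ref{se:notion} contains the definition and elementary properties of weak solutions. In Section~\ref{se:velocity} we prove the stability of the velocity, using only potential theory. Section~\ref{se:geometry} studies the saturated zone through the obstacle problem. There the growth rate inside the zone is only assumed to be bounded, and positive at low pressure. In Section~\ref{se:flow} we bound the strain and deduce the regularity of the flow. Uniqueness and convergence are proved in Section~\ref{se:unique}.

\section{Notion of solutions and basic properties}\label{se:notion}

\subsection{Weak solutions and notation}

\begin{definition}\label{def:weak}
A \emph{weak solution} of \eqref{system}, \eqref{graph} consists of bounded nonnegative functions $\rho_i$, $p$ such that $p\in L^2(0,T;H^1(\R^n))$ has bounded support, \eqref{graph} holds a.e., and \eqref{system} holds in the sense of distributions with initial data $\rho_i^0$.
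\end{definition}

We fix a ball $B$ centered at the origin, of radius at least $4$, such that $\frac12B$ contains $\overline{\Omega_0}$ and the support of $p(\cdot,t)$ for a.e.\ $t$. We set $\rho_*=\min_{\overline B}\min(\rho^E_0,1-\rho_0^E)>0$. Constants $c,C>0$ may depend on $n$, $N$, $T$, $B$, the $G_i$, $\norm p_\infty$, $\rho_*$, $\alpha$, the norms in \eqref{initial} and $\dist(Z,\partial\Omega_0)$. We write $\norm\cdot_1$ for the $L^1$ norm in space, and
\[
\omega(s)=s\log(e+1/s),
\]
which is concave and increasing. Let $(\bar c_i)$ be a Lipschitz extension of $(c_i^0)|_{\R^n\setminus Z}$ with $\bar c_i\ge0$ and $\sum_i\bar c_i=1$. Define
\[
\rho_i^E(x,t)=\bar c_i(x)\rho_0^E(x)e^{G_i(0)t},\qquad f=1-\sum_i\rho_i^E.
\]
Then $f$ is $C^\alpha$ in $x$, and on $B\times[0,T]$ we have $f\le1-\rho_*$ and $c\le-\partial_tf\le C$.

We will often use a standard consequence of Harnack's inequality: if $u\ge0$ and $|\Delta u|\le M$ in $B_{4r}(x_0)$ and $u(x_0)=0$, then
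\begin{equation}\label{growth}
u+r|\nabla u|\le C_nMr^2\qquad\text{in }B_{2r}(x_0).
\end{equation}

\subsection{The total density}
The total density solves, with $S=\sum_i\rho_iG_i(p)$,
\begin{equation}\label{HS}
\rho_t-\Delta p=S\ \text{ in }B\times(0,T),\qquad p\in L^2(0,T;H_0^1(B)),\qquad\rho(\cdot,0)=\rho^0,
\end{equation}
together with \eqref{graph}. We recall the $L^1$ theory of this problem \cite{Car}. For every bounded $S$ and every $0\le\rho^0\le1$ there is a unique weak solution, and $\rho\in C([0,T];L^1(B))$. Kato's inequality for two solutions, tested with a positive function whose Laplacian is $-1$, gives
\begin{equation}\label{L1}
\norm{(\rho-\tilde\rho)_+(t)}_1+\int_0^t\norm{(p-\tilde p)_+}_1\le C\norm{(\rho^0-\tilde\rho^0)_+}_1+C\int_0^t\!\!\int_{\{p\ge\tilde p\}}(S-\tilde S)_+.
\end{equation}
We call a solution of \eqref{HS} \emph{expanding} if $S\ge0$ a.e.\ on $\{p=0\}$. Set
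\[
w(x,t)=\int_0^tp(x,s)\,ds,\qquad\Omega_t=\{w(\cdot,t)>0\}\quad\text{for }t>0.
\]
Since $\Delta w=\rho-\rho^0-\int_0^tS$ is bounded, $w$ is continuous. The sets $\Omega_t$ are open and nondecreasing.

\begin{lemma}\label{le:expanding}
For an expanding solution, $\rho$ is nondecreasing in time and $\rho(\cdot,t)=1$ a.e.\ in $\Omega_t$. For a.e.\ $t$ we have $p(\cdot,t)\in H^1_0(\Omega_t)$, and $\mu_t:=\Delta p+S$ is a measure in $B$ with
\[
\mu_t\ge S\chi_{\{p=0\}}\ge0,\qquad\mu_t(\Omega_t)=0.
\]
\end{lemma}

\begin{proof}
Let $0\le\psi\in L^2(0,T;H^1_0(B))$ vanish for $t$ near $0$ and $T$, and suppose $\psi(1-\rho)=0$. Then $\iint\psi\,(\rho(x,t+h)-\rho(x,t))\le0$ for small $h$ of either sign. Dividing by $h$ we get
\begin{equation}\label{chain}
\langle\rho_t,\psi\rangle=0.
\end{equation}
For a test function $\phi\ge0$, we apply this to $\psi=\phi\min(p/\e,1)$ and find
\[
\langle\rho_t,\phi\rangle=\langle\rho_t,\phi(1-p/\e)_+\rangle\ge\iint(1-p/\e)_+(S\phi-\nabla p\cdot\nabla\phi)\longrightarrow\iint_{\{p=0\}}S\phi
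\]
as $\e\to0$. This gives the monotonicity of $\rho$ and the bound on $\mu_t$. Hence $\rho=1$ a.e.\ in $\Omega_s\times[s,T]$, so $\mu_t(\Omega_s)=0$ for a.e.\ $t>s$. It remains to note that $\Omega_t$ is the union of the $\Omega_s$ with rational $s<t$, and that for a.e.\ $t$ the functions $(w(t)-w(t-h))/h\in H^1_0(\Omega_t)$ converge to $p(t)$ in $H^1$.
\end{proof}

\subsection{Basic properties of solutions}
The total density of a weak solution of \eqref{system}, \eqref{graph} is expanding. In particular $\rho\ge\rho_*$ in $B$. We write $c_i=\rho_i/\rho$, $g=S/\rho$, and
\[
K_t=\R^n\setminus\Omega_t,\qquad d(x,t)=\dist(x,K_t).
\]
In any space-time cylinder in which $\rho=1$ we have, with $g_0=\min_iG_i(0)$,
\begin{equation}\label{elliptic}
g_0-Cp\le-\Delta p\le C,
\end{equation}
and so $p>0$ there. Thus $\Omega_0\subset\Omega_t$. For a.e.\ $t$, \eqref{elliptic} holds in $\Omega_t$ and $p(\cdot,t)\in C^1(\Omega_t)$. Pointwise statements about $p$ always refer to such times. We set $v=-\nabla p$ in $\Omega_t$. On $K_t$, and at the exceptional times, we set $p=0$ and $v=0$.

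\begin{lemma}\label{le:basic}
The following hold.
\begin{itemize}
\item[(a)] If $x\in\Omega_t$ and $d=d(x,t)$, then $p(x,t)\ge cd^2$, and $p+d|v|\le Cp(x,t)$ in $B_{3d/4}(x)$.
\item[(b)] $\int_0^t|v(x,s)|\,ds\le Cd(x,t)$ for all $x$, and $\int_0^t\sup_{B_r(x_0)}p\,ds\le Cr^2$ for all $x_0\in K_t$.
\item[(c)] $\rho_i=\rho_i^E$ a.e.\ in $K_t\times(0,t)$, and $f(\cdot,t)\ge0$ everywhere on $K_t$. In particular $1-\rho(\cdot,t)=f\chi_{K_t}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), compare $p$ with $c(d^2-|\cdot-x|^2)$ using \eqref{elliptic}, and then apply Harnack's inequality and the interior gradient estimate.

By \eqref{growth}, $w\le Cd^2$. Hence $|v|\le Cp/\sqrt w=2C\partial_t\sqrt w$, which gives the first bound in (b). Since $\Delta p\ge-C$, the supremum of $p$ in $B_r$ is at most $Cr^2$ plus $C$ times its average in $B_{2r}$. Integrating in time gives the second bound.

For (c), multiply a test function supported in $\R^n\times[0,t)$ by $(1-d(\cdot,t)/r)_+$ and use it in \eqref{system}. By (b), the term containing the gradient of this factor is at most $C|\{0<d(\cdot,t)<r\}|$, which tends to $0$ with $r$. So $\rho_i\chi_{K_t}$ solves $\partial_su=G_i(0)u$ on $(0,t)$. Finally, suppose $f(x,t)<0$. Then $f<0$ in some cylinder $B_r(x)\times(t-r,t)$. As $\rho\le1$, we must have $\rho=1$ a.e.\ in that cylinder, and so $x\in\Omega_t$.
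\end{proof}

\section{Stability of the velocity}\label{se:velocity}

\begin{theorem}\label{th:velocity}
Let $(\rho,p)$ and $(\tilde\rho,\tilde p)$ be expanding solutions of \eqref{HS} with bounded sources $S,\tilde S$ and measurable initial data in $[0,1]$. Then for $t\le T$
\[
\int_0^t\norm{\nabla p-\nabla\tilde p}_1\,ds\le C\omega(\delta),\qquad\delta:=\norm{\rho^0-\tilde\rho^0}_1+\int_0^t\norm{S-\tilde S}_1\,ds,
\]
where $C$ depends only on $n$, $B$, $T$, $\norm S_\infty$ and $\norm{\tilde S}_\infty$.
\end{theorem}

The proof rests on an inequality for an arbitrary decreasing family of compact sets. It uses the orthogonality of the increments of Green potentials in growing domains. This is a discrete form of Hadamard's variational formula; compare \cite{HN}.

Fix $0<r\le1/2$. On $H^1(\R^n)$ we use the scalar products $\langle u,u'\rangle_s=\int\nabla u\cdot\nabla u'+s^{-2}uu'$ with $s=1$ and $s=r$. For a compact set $E$, let $\psi[E]$ be its equilibrium potential for the operator $1-r^2\Delta$. It is the $\langle\cdot,\cdot\rangle_r$-projection onto $H^1_0(\R^n\setminus E)^\perp$ of any cutoff function equal to $1$ near $E$. It takes values in $[0,1]$, and it is monotone and subadditive in $E$. Let $\mathcal G[E]$ be the Green function of $1-\Delta$ in $\R^n\setminus E$, extended by zero. Note that $\mathcal G[E](x,y)\le C|x-y|^{1-n}$.

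\begin{lemma}\label{le:potential}
Let $\overline B\supset E_1\supset\dots\supset E_L\supset E_{L+1}=\emptyset$ be compact. Then for $y\in B$
\[
\sum_{k=1}^L\int\mathcal G[E_k](x,y)\big(\psi[E_k]-\psi[E_{k+1}]\big)(x)\,dx\le C(n,B)\,r.
\]
\end{lemma}

\begin{proof}
1. Suppose first that $E_1$ lies in a ball of radius $2R$ with $R\ge r$, and let $\sigma\in H^{-1}(\R^n)$ be a nonnegative measure. Put $V_k=\mathcal G[E_k]\sigma$ and $\varphi_k=\psi[E_k]-\psi[E_{k+1}]\ge0$. We claim that
\begin{equation}\label{hadamard}
\sum_k\int V_k\varphi_k\le CrR^{n/2}\norm\sigma_{H^{-1}}.
\end{equation}
The spaces $H_k=H^1_0(\R^n\setminus E_k)$ increase, and $V_k$ is the $\langle\cdot,\cdot\rangle_1$-projection of $V_{L+1}$ onto $H_k$. So, by orthogonality,
\[
\sum_k\langle V_{k+1}-V_k,V_{k+1}-V_k\rangle_1\le\norm\sigma_{H^{-1}}^2,\qquad\sum_k\langle\varphi_k,\varphi_k\rangle_r\le Cr^{-2}R^n.
\]
We have $\langle V_k,\varphi_k\rangle_r=0$ because $V_k\in H_k$. We also have $\langle V_{k+1},\varphi_k\rangle_1=\langle\sigma,\varphi_k\rangle\ge0$ because $\varphi_k\in H_{k+1}$. Therefore
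\[
(r^{-2}-1)\int V_k\varphi_k=-\langle V_k,\varphi_k\rangle_1\le\langle V_{k+1}-V_k,\varphi_k\rangle_1,
\]
and \eqref{hadamard} follows from the Cauchy--Schwarz inequality.

2. Write $\mathcal G_k=\mathcal G[E_k](\cdot,y)$ and $\mathcal G_0=0$. The sum in the lemma equals $\sum_k\int(\mathcal G_k-\mathcal G_{k-1})\psi[E_k]$, and the differences $\mathcal G_k-\mathcal G_{k-1}$ are nonnegative. Let $R_j=2^jr$, $\mathcal A_0=\overline B_{2r}(y)$ and $\mathcal A_j=\{R_j\le|x-y|\le2R_j\}$ for $j\ge1$. By subadditivity the sum is at most $\sum_jI_j$, where
\[
I_j=\sum_k\int(\mathcal G_k-\mathcal G_{k-1})\psi[E_k\cap\mathcal A_j]=\sum_k\int\mathcal G_k\big(\psi[E_k\cap\mathcal A_j]-\psi[E_{k+1}\cap\mathcal A_j]\big).
\]
Since $\psi[\mathcal A_0]\le Ce^{-c|x-y|/r}$, we have $I_0\le Cr$.

For $j\ge1$ only the terms with $R_j\le\operatorname{diam}B$ are nonzero. Sweeping the pole $y$ to the sphere $\partial B_{R_j/2}(y)$ gives
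\[
\mathcal G_k\le\mathcal G[E_k\cap\mathcal A_j](\cdot,y)\le\mathcal G[E_k\cap\mathcal A_j]\sigma_j+C|x-y|^{1-n}\chi_{B_{R_j/2}(y)},
\]
where $\sigma_j$ is the uniform probability measure on that sphere. We have $\norm{\sigma_j}_{H^{-1}}^2\le CR_j^{1-n}$, and $\psi[\mathcal A_j]\le Ce^{-cR_j/r}$ in $B_{R_j/2}(y)$. Applying \eqref{hadamard} to the sets $E_k\cap\mathcal A_j$, we obtain $I_j\le CrR_j^{1/2}+CR_je^{-cR_j/r}$. The sum over $j$ is at most $Cr$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:velocity}]
1. We may assume $t=T$. Let $(\hat\rho,\hat p)$ solve \eqref{HS} with data $\max(\rho^0,\tilde\rho^0)$ and source $\hat S=\max(S,\tilde S)$. By \eqref{L1} it lies above both solutions, and hence it is expanding. By symmetry it is enough to estimate $u=\hat p-p\ge0$, which we extend by zero outside $B$.

Let $E_t=\overline B\setminus\hat\Omega_t$. By Lemma~\ref{le:expanding}, for a.e.\ $t$,
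\[
u\in H^1_0(\hat\Omega_t),\qquad-\Delta u=\hat S-S+\mu_t\ge0\quad\text{in }\hat\Omega_t.
\]
Since $\hat\rho\ge\rho$, the function $U(t)=\int_0^tu\,ds\in H^1_0(\hat\Omega_t)$ satisfies
\[
(1-\Delta)U(t)\le\sigma:=\hat\rho^0-\rho^0+\int_0^T(\hat S-S)\,ds+U(T).
\]
So $U(t)\le\mathcal G[E_t]\sigma$, and $\norm\sigma_1\le C\delta$ by \eqref{L1}.

2. Let $J_r=(1-r^2\Delta)^{-1}$ in $\R^n$. We claim that
\begin{equation}\label{besov}
\int_0^T\norm{u-J_ru}_1\,dt\le C\min(r\delta,r^2)\qquad\text{for }r\le1/2.
\end{equation}
The extensions of $p$ and $\hat p$ have compact support and Laplacians bounded below. Hence $\Delta u$ is a measure of bounded mass, and $u-J_ru=-r^2J_r\Delta u$ gives the second bound.

For the first, fix $t$ and let $z\in H^1_0(\hat\Omega_t)$ solve $(1-r^2\Delta)z=u$ in $\hat\Omega_t$. By the maximum principle $z\le J_ru$. Also $z\le u$, because $u$ is superharmonic in $\hat\Omega_t$. By duality $\int z=\int u(1-\psi[E_t])$. As $u$ and $J_ru$ have the same integral,
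\[
\norm{u-J_ru}_1=2\int(u-J_ru)_+\le2\int(u-z)=2\int u\,\psi[E_t].
\]
The function $\psi[E_t]$ is monotone in $t$. So $\int_0^T\!\int u\,\psi[E_t]$ is the limit, over partitions $0=t_0<\dots<t_L=T$, of
\[
\sum_{k=1}^L\int(U(t_k)-U(t_{k-1}))\psi[E_{t_k}]=\sum_{k=1}^L\int U(t_k)\big(\psi[E_{t_k}]-\psi[E_{t_{k+1}}]\big),
\]
where $E_{t_{L+1}}:=\emptyset$. By step 1 and Lemma~\ref{le:potential} this is at most $Cr\norm\sigma_1$, and \eqref{besov} follows.

3. We have $\partial_rJ_ru=-2r^{-1}J_r(u-J_ru)$, and $\nabla J_r$ has norm at most $C/r$ on $L^1$. Therefore
\[
\int_0^T\norm{\nabla u}_1\,dt\le C\int_0^T\norm u_1\,dt+C\int_0^{1/2}\min(r\delta,r^2)\frac{dr}{r^2}\le C\omega(\delta).\qedhere
\]
\end{proof}

\section{Geometry of the saturated zone}\label{se:geometry}

In this section and the next, $(\rho_i,p)$ is a weak solution with data satisfying \eqref{initial}.

\subsection{The obstacle problem}
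Define the \emph{hitting time} $\tau(x)=\inf\{t\le T:x\in\Omega_t\}$, with $\inf\emptyset=T$. For $x\notin\Omega_0$ we have $x\in K_t$ if and only if $t\le\tau(x)$.

There is a nonnegative $W_0\in C^{1,1}(\R^n)$ with $\{W_0>0\}=\Omega_0$ and $|\Delta W_0-f(\cdot,0)|\le Cd(\cdot,0)^\alpha$ in $\Omega_0$. Near $\partial\Omega_0$ one can take $\frac12d(\cdot,0)^2$ times the harmonic extension of $f(\cdot,0)|_{\partial\Omega_0}$. We modify the Baiocchi transform $w$ by setting $W=W_0+w$. Then
\[
\{W(\cdot,t)>0\}=\Omega_t,\qquad\partial_tW=p,\qquad\Delta W=F\chi_{\Omega_t},
\]
where $F=\Delta W_0+1-\rho^0-\int_0^tS$. By Lemma~\ref{le:basic}(c),
\begin{equation}\label{Fosc}
|F(y,t)-f(y,t)|\le C(t-\tau(y))+Cd(y,0)^\alpha\qquad\text{for a.e. }y\in\Omega_t.
\end{equation}

We need two facts about nonnegative solutions of $\Delta u=F\chi_{\{u>0\}}$.

\begin{theorem}[Caffarelli \cite{Caf}, Monneau \cite{Mo}]\label{th:obstacle}\
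\begin{itemize}
\item[(i)] A solution in $\R^n$ with $F\equiv1$ and quadratic growth is convex.
\item[(ii)] Given $\beta,\theta'\in(0,1)$ there are $\e,\kappa,C>0$ with the following property. Suppose $u$ is a solution in $B_{1/\e}$ with $|F(x)-1|\le\e|x|^\beta$, $0\in\partial\{u>0\}$ and $|\{u=0\}\cap B_1|\ge\theta'|B_1|$. Then there is a unit vector $e$ such that $|u(x)-\frac12(x\cdot e)_+^2|\le C|x|^{2+2\kappa}$ in $B_1$.
\end{itemize}
\end{theorem}

In \cite{Mo} the expansion in (ii) is proved when $u$ is close to a half-space solution at one scale. The form above follows by compactness. A limit of such solutions as $\e\to0$ has a convex zero set of positive measure by (i), so $0$ is a regular point of it. See also \cite{Bl}.

The next lemma transfers the convexity in (i) to the pressure.

\begin{lemma}\label{le:blowup}
There are $L\ge4$ and $\e\in(0,1)$ with the following property. Let $x\in\Omega_t$ and $d=d(x,t)\le\e$. Suppose that $|F(\cdot,t)-\phi|\le\e\phi$ a.e.\ in $\Omega_t\cap B_{d/\e}(x)$ for some constant $\phi>0$. Then, at time $t$:
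\begin{itemize}
\item[(a)] there is $x'$ with $|x'-x|=Ld$, $d(x')\ge Ld/2$ and $p(x)/d^{3/2}\ge p(x')/d(x')^{3/2}$;
\item[(b)] $\nabla p(x)\cdot\nabla W(x)\le(1+\rho_*/2)\,\phi\,p(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
We fix $L=L(n)$ below and argue by contradiction, along a sequence with $\e\to0$. By \eqref{growth}, a subsequence of $W(x+d\,\cdot)/(\phi d^2)$ converges in $C^1_{\rm loc}$ to a solution $u$ in $\R^n$ with $F\equiv1$ and quadratic growth. It has a zero in $\overline B_1$, and $\Delta u=1$ in $B_1$. By Theorem~\ref{th:obstacle}(i), $0\le D^2u\le I$.

Let $a=|\nabla u(0)|$. We claim that $u>0$ in a half-space $H=\{z\cdot e>-a\}$ with $\nabla u(0)=ae$. A convex function with $1$-Lipschitz gradient satisfies
\[
(\nabla u(0)-\nabla u(z))\cdot(0-z)\ge|\nabla u(0)-\nabla u(z)|^2.
\]
If $a>0$, the claim follows by applying this at the zeros $z$ of $u$. If $a=0$, then $0$ is a boundary point of the convex set $\{u=0\}$, and we take a supporting hyperplane.

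Next consider the functions $p(x+d\,\cdot)/p(x)$. By Lemma~\ref{le:basic}(a) we may assume $d^2/p(x)\to\lambda<\infty$. By \eqref{elliptic} and Harnack's inequality, a subsequence converges in $C^1_{\rm loc}(B_1\cup H)$ to some $h\ge0$ with $h(0)=1$ and $g_0\lambda\le-\Delta h\le C\lambda$. Comparison with paraboloids in large balls contained in $H$ forces $\lambda=0$. So $h$ is positive and harmonic. By the Poisson representation in $H$, the function $s\mapsto h(se)/(s+a)$ is nonincreasing for $s>-a$.

This gives $a\,\partial_eh(0)\le1$, so (b) holds far along the sequence. It also gives $h(Le)\le2Lh(e/2)\le C_nL$. We fix $L\ge4$ so that $C_nL<(L/2)^{3/2}$. Since $\overline B_{L/2}(Le)\subset H$, (a) also holds far along the sequence, with $x'=x+Lde$. This is a contradiction.
\end{proof}

\subsection{The hitting time}
H\"older continuity of the hitting time was proved by other methods in \cite{MPQ,CJK} for one population. Here the growth rate inside $\Omega_t$ is so far only known to be measurable, and $f$ may vanish on the free boundary.

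\begin{proposition}\label{pr:hitting}
There is $\beta\in(0,\alpha]$ such that $\tau\in C^\beta(\R^n)$. Consequently, for every $x_0\in K_t$,
\begin{equation}\label{Fholder}
|F(y,t)-f(x_0,t)|\le C|y-x_0|^\beta\qquad\text{for a.e. }y\in\Omega_t.
\end{equation}
\end{proposition}

\begin{proof}
Fix $x_0\in B\setminus\Omega_0$ and write $\phi(t)=f(x_0,t)$. For $t\le\tau(x_0)$ and $r\le1$ set
\[
\Theta(t,r)=r^\alpha+\sup_{y\in B_r(x_0)}(t-\tau(y))_+.
\]

1. We claim that, for a small constant $\e_0$,
\begin{equation}\label{decay}
\Theta(t,r)\le4\e_0\phi(t)\quad\Longrightarrow\quad\Theta(t,\ell)\le\ell^\alpha+C\phi(t)(\ell/r)^{1/2}\ \text{ for }\ell\le r/8.
\end{equation}
By \eqref{Fosc}, the hypothesis gives $|F(\cdot,s)-\phi(t)|\le\e\phi(t)$ in $\Omega_s\cap B_r(x_0)$ for all $s\le t$, with $\e$ from Lemma~\ref{le:blowup}. Let $y\in\Omega_s\cap B_\ell(x_0)$. Starting at $y$, apply Lemma~\ref{le:blowup}(a) repeatedly as long as $d\le\e r/(16L)$. At each step $d$ at least doubles, so the points remain in $B_{r/4}(x_0)$. At the last point $p/d^{3/2}\ge cd^{1/2}\ge cr^{1/2}$ by Lemma~\ref{le:basic}(a). Hence
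\[
p(y,s)\ge cr^{1/2}d(y,s)^{3/2}.
\]
On the other hand $w(y,s)\le C\phi(t)d(y,s)^2$, by \eqref{growth} applied to $W$. So the set of $s\le t$ with $\lambda<d(y,s)\le2\lambda$ has measure at most $C\phi(t)(\lambda/r)^{1/2}$. Summing over dyadic $\lambda\le\ell$ proves \eqref{decay}.

2. Decreasing $\e_0$, we may assume $\e_0|\partial_tf|\le1/2$. By \eqref{decay} there is a constant $\eta\in(0,1)$ such that $\Theta(t,r)\le4\e_0\phi(t)$ implies $\Theta(t,\eta r)\le\e_0\phi(t)$. It then follows that
\[
\Theta(t',\eta r)\le2\e_0\phi(t)\le4\e_0\phi(t')\qquad\text{for }t\le t'\le\min(t+\e_0\phi(t),\tau(x_0)).
\]
Since $\phi(0)\ge\rho_*$, we can start at $t=0$ with $r=c$ and iterate. Each full step multiplies the radius by $\eta$, and multiplies $\phi$ by a factor in $[1/2,1-c\e_0]$. So there is $Q\ge1$ such that $\Theta(t,c\phi(t)^Q)\le4\e_0\phi(t)$ whenever $t\le\tau(x_0)$ and $\phi(t)>0$.

3. For small $\ell$, let $t$ be the last time in $[0,\tau(x_0)]$ with $\phi(t)\ge\ell^{1/(2Q)}$. Since $\phi(\tau(x_0))\ge0$, we have $\tau(x_0)-t\le C\ell^{1/(2Q)}$. By step 2 and \eqref{decay}, $\Theta(t,\ell)\le\ell^\alpha+C\ell^{1/4}$. Hence $\tau(x_0)-\tau(y)\le C\ell^\beta$ for $y\in B_\ell(x_0)$, with $\beta=\min(\alpha,\frac14,\frac1{2Q})$. This inequality is trivial if $x_0\in\Omega_0$ or $x_0\notin B$. So $\tau\in C^\beta$, and \eqref{Fholder} follows from \eqref{Fosc}.
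\end{proof}

\subsection{The front outruns the cells}
A \emph{trajectory} is an absolutely continuous curve $\gamma$ with $\dot\gamma=v(\gamma,t)$ a.e. Along a trajectory we write $d_t=d(\gamma(t),t)$.

\begin{proposition}\label{pr:outrun}
There is $A\ge1$ such that every trajectory on $[s,t]$ satisfies
\begin{equation}\label{length}
\int_s^t|\dot\gamma|\le Ad_t.
\end{equation}
If $d_t\le c$, the left side is also at most $C\,W(\gamma(t),t)^{1/2}$.
\end{proposition}

\begin{proof}
1. We first show that there is $r_1>0$ such that
\begin{equation}\label{slower}
\nabla p\cdot\nabla W\le(1-\rho_*/2)\,p\qquad\text{wherever }0<d\le r_1.
\end{equation}
Let $x_0\in K_t$ be a nearest point and $\phi=f(x_0,t)\in[0,1-\rho_*]$. By \eqref{Fholder} and \eqref{growth}, $|\nabla W|\le C(\phi+d^\beta)d$. Since $|\nabla p|\le Cp/d$, this gives \eqref{slower} when $\phi\le\phi_*$, provided $\phi_*$ and $r_1$ are small. When $\phi>\phi_*$, \eqref{Fholder} allows us to apply Lemma~\ref{le:blowup}(b), after decreasing $r_1$.

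2. Suppose that $d\le r_1$ along $\gamma$ on $[s',t]$. While $W(\gamma,\cdot)$ is positive, \eqref{slower} and $W\le Cd^2$ give
\[
\frac d{dt}\sqrt{W(\gamma,\cdot)}=\frac{p-\nabla p\cdot\nabla W}{2\sqrt W}\ge c\,\frac pd\ge c|\dot\gamma|.
\]
So $W(\gamma,\cdot)$ cannot return to zero, and while it is zero $\gamma$ is at rest. Hence
\[
\int_{s'}^t|\dot\gamma|\le C\,W(\gamma(t),t)^{1/2}\le C_1d_t.
\]
Note that $d_{s'}\le d_t+|\gamma(s')-\gamma(t)|$. If $d_t\le r_2:=r_1/(2C_1+2)$, a continuity argument therefore allows us to take $s'=s$.

In general, the length up to the supremum of the times at which $d\le r_2$ is at most $C_1r_2$. Afterwards the speed is at most $C/r_2$. So the length is bounded, which gives \eqref{length} when $d_t>r_2$.
\end{proof}

We record some consequences for a trajectory $\gamma$ starting at $y=\gamma(0)$. By \eqref{length} and the continuity of $\tau$, it rests at $y$ until time $\tau(y)$, and $\gamma(t)\in\Omega_t$ for all $t>\tau(y)$. For $s\le t$,
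\begin{equation}\label{compare}
|\gamma(s)-z|\le(1+A)|\gamma(t)-z|\ \text{ for all }z\in K_t,\qquad d_s\le(1+A)d_t.
\end{equation}
Taking $s=0$ and using Proposition~\ref{pr:hitting}, we get
\begin{equation}\label{dlower}
d_t\ge c\,d(y,t)\ge c\,(t-\tau(y))_+^{1/\beta}.
\end{equation}
By \eqref{length} and Lemma~\ref{le:basic}(b), $\int_0^tp(\gamma,s)\,ds\le Cd_t^2$. We apply this on each set $\{s:\lambda<d_s\le2\lambda\}$ and sum over dyadic $\lambda\le(1+A)d_t$. For every $a>0$ this gives
\begin{equation}\label{dyadic}
\int_{\tau(y)}^tp(\gamma(s),s)\,d_s^{\,a-2}\,ds\le C_a\,d_t^{\,a}.
\end{equation}

\subsection{Thick and thin scales}
Let $\theta=\theta(n)\in(0,2^{-n})$, and then $\e_1>0$, be small enough for the next two lemmas. We say that $(x,t)$ is \emph{thick at scale} $R>0$ if
\[
R^\beta\le\e_1f(x,t)\qquad\text{and}\qquad|K_t\cap B_R(x)|\ge\theta|B_R|.
\]
If there is no such $R$, we say that $(x,t)$ is \emph{thin}.

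\begin{lemma}\label{le:thick}
There are $\eta,\kappa\in(0,1)$ with the following property. Let $(x,t)$ be thick at scale $R$. Let $s\le t$, and let $z\in\Omega_s$ satisfy $|z-x|\le AR$ and $d(z,s)\le\eta R$. Then
\[
|v(z',s)-v(z,s)|\le C\,\frac{p(z,s)}{d(z,s)}\Big(\frac{|z'-z|}R\Big)^\kappa\qquad\text{for }z'\in\Omega_s\cap B_{\eta R}(z).
\]
\end{lemma}

\begin{proof}
Let $x_0\in\partial\Omega_s\cap B_{(A+1)R}(x)$ and $R'=(A+2)R$. For small $\e_1$ we have $f(x_0,s)\ge f(x,t)/2$. Also $K_s\supset K_t$. By \eqref{Fholder}, Theorem~\ref{th:obstacle}(ii) applies to $W(x_0+R'\,\cdot\,,s)/(f(x_0,s)R'^2)$, with $\theta'=\theta(A+2)^{-n}$.

In the rescaled variables, the expansion and the nondegeneracy of solutions show that, near the origin, $\Omega_s$ contains $\{y\cdot e>C|y|^{1+\kappa}\}$ and $K_s$ contains $\{y\cdot e<-C|y|^{1+\kappa}\}$. This holds at every such $x_0$. So, for small $\eta$, the set $\Omega_s$ is the region above a $C^{1,\kappa}$ graph in $B_{8\eta R}(z)$, with norm bounded at scale $R$.

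The boundary estimate \cite[Corollary 8.36]{GT} bounds the $C^\kappa$ seminorm of $\nabla p$ in $\Omega_s\cap B_{\eta R}(z)$ by $CR^{-1-\kappa}(\sup_{B_{4\eta R}(z)}p+R^2)$. By \eqref{elliptic}, Lemma~\ref{le:basic}(a), Carleson's estimate and Hopf's lemma in $C^{1,\kappa}$ domains, the last factor is at most $CR\,p(z,s)/d(z,s)$.
\end{proof}

For thin points we follow the quadratic harmonic part of $W$ across scales. This device is familiar in the obstacle problem, see for instance \cite{ALS}.

\begin{lemma}\label{le:thin}
If $x\in\Omega_t$ and $(x,t)$ is thin, then $\displaystyle\int_{K_t\cap B}\frac{f(y,t)}{|y-x|^n}\,dy\le C$.
\end{lemma}

\begin{proof}
Translate so that $x=0$. Put $d=d(0,t)$, $\phi=f(0,t)_+$ and $R_0=(\e_1\phi)^{1/\beta}$. For $|y|\ge R_0$ we have $f(y,t)\le C|y|^\beta$, so this region contributes at most $C$. For any fixed $M$, the shells $d\le|y|\le Md$ and $R_0/M\le|y|\le R_0$ contribute at most $C\log M$. It remains to bound
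\[
I=\int_{K_t\cap\{Md\le|y|\le R_0/M\}}|y|^{-n}\,dy
\]
when $Md<R_0/M$.

Let $u=W(\cdot,t)/\phi$. By \eqref{Fholder}, $\Delta u=1-\chi_{K_t}+\mathcal E$, where $|\mathcal E|\le C\e_1(r/R_0)^\beta$ in $B_r$ for $d\le r\le R_0$. Let $q_r$ be the homogeneous harmonic quadratic polynomial which is closest to $u(r\,\cdot)/r^2$ in $L^2(\partial B_1)$. We claim that if $M=M(n)$ is large, and then $\theta$ and $\e_1$ are small,
\begin{equation}\label{quadratic}
\Big|u(y)-\frac{|y|^2}{2n}-q_r(y)\Big|\le\frac{r^2}{4(n+2)}\qquad\text{for }|y|\le r,\quad Md\le r\le R_0/M.
\end{equation}
Indeed, $u(r\,\cdot)/r^2$ is nonnegative in $B_M$ and has a zero in $\overline B_{1/M}$. Its Laplacian is bounded by $2$ and, by thinness, is within $1/M$ of $1$ in $L^1(B_M)$. By \eqref{growth} and Liouville's theorem, any limit of such functions as $M\to\infty$ is a homogeneous quadratic polynomial with Laplacian $1$. This proves \eqref{quadratic}. In the same range of $r$, $q_r$ is bounded by \eqref{growth}.

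By Green's formula, and since $q_r$ has mean zero on balls,
\begin{align*}
\frac12\frac d{dr}\norm{q_r}^2_{L^2(\partial B_1)}&=r^{-n-3}\int_{B_r}q_r\,\Delta u=r^{-n-3}\int_{B_r}q_r\,(\mathcal E-\chi_{K_t})\\
&\ge r^{-n-3}\int_{K_t\cap B_r}\Big(\frac{|y|^2}{2n}-\frac{r^2}{4(n+2)}\Big)dy-\frac Cr\Big(\frac r{R_0}\Big)^\beta.
\end{align*}
In the last step we used \eqref{quadratic} and $u=0$ on $K_t$. Integrating over $Md\le r\le R_0/M$ and using Fubini's theorem, we get
\[
\Big(\frac1{2n(n+2)}-\frac1{4n(n+2)}\Big)I\le C.\qedhere
\]
\end{proof}

\section{Regularity of the flow}\label{se:flow}

We split the pressure as $p=q+h$, where $q(\cdot,t)$ is the Newtonian potential with $-\Delta q=g\chi_B$. Since $g$ is bounded,
\begin{equation}\label{loglip}
|\nabla q(x,t)-\nabla q(x',t)|\le C\omega(|x-x'|).
\end{equation}
The function $h$ carries the effect of the free boundary. It is harmonic in $\Omega_t$, and it is the potential of the measure $\Delta h=(\mu_t+(1-\rho)g)\chi_B$. By Lemma~\ref{le:expanding}, $\mu_t\ge c\chi_{K_t}$ in $B$, and so $|\Delta h|\le C\mu_t$. Along a trajectory we set
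\[
k(t)=\sup\big\{|D^2h(x,t)|:|x-\gamma(t)|\le d_t/2\big\}\quad\text{if }d_t>0,\qquad k(t)=0\quad\text{otherwise.}
\]
The following bound on the strain is the central estimate of the paper.

\begin{proposition}\label{pr:strain}
Every trajectory on $[0,t_1]$ satisfies $\int_0^{t_1}k(t)\,dt\le C$.
\end{proposition}

\begin{proof}
Let $t_0=\tau(\gamma(0))$. We may assume $t_0<t_1$. Let $s\in(t_0,t_1]$.

1. Suppose that $(\gamma(s),s)$ is thin. For $t\ge s$ the measure $\mu_t$ is carried by $K_t$, so \eqref{compare} gives
\[
k(t)\le C\int_B|\gamma(t)-z|^{-n}\,d\mu_t(z)\le C\int_B|\gamma(s)-z|^{-n}\,d\mu_t(z).
\]
Moreover $\int_s^{t_1}\mu_t\,dt\le1-\rho(\cdot,s)=f(\cdot,s)\chi_{K_s}$. Hence $\int_s^{t_1}k\le C$ by Lemma~\ref{le:thin}.

2. Suppose that $(\gamma(s),s)$ is thick at scale $R$. Then $d_s\le R$. For $t_0<t\le s$ we therefore have $|\gamma(t)-\gamma(s)|\le AR$ and $d_t\le(1+A)R$. Since $h$ is harmonic,
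\[
k(t)\le\frac C{d_t}\osc_{B_{3d_t/4}(\gamma(t))}\nabla h\le C\Big(\frac{d_t}R\Big)^\kappa\frac{p(\gamma(t),t)}{d_t^2}+C\log(e+1/d_t).
\]
Here we used \eqref{loglip}, together with Lemma~\ref{le:thick} if $d_t\le\eta R$ and Lemma~\ref{le:basic}(a) otherwise. By \eqref{dyadic} and \eqref{dlower}, $\int_{t_0}^sk\le C$.

3. Let $s_*$ be the supremum of the times in $(t_0,t_1]$ to which step 2 applies, or $s_*=t_0$ if there are none. Step 2 bounds $\int_{t_0}^{s_*}k$, and step 1 with $s\downarrow s_*$ bounds $\int_{s_*}^{t_1}k$.
\end{proof}

If $\gamma'$ is a second trajectory and $\xi=|\gamma-\gamma'|$, then
\begin{equation}\label{twopoint}
|\dot\xi|\le k\,\xi+C\omega(\xi)\qquad\text{at a.e. time at which }\xi<d_t/2.
\end{equation}

\begin{proposition}\label{pr:lagr}
For every $(x,t)$ there is exactly one trajectory $\gamma$ on $[0,t]$ with $\gamma(t)=x$. For a.e.\ $y$ there is exactly one trajectory $X(y,\cdot)$ on $[0,T]$ which starts at $y$. Put
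\[
Y(x,t)=\gamma(0),\qquad E_i(x,t)=\exp\int_0^tG_i(p(\gamma(s),s))\,ds.
\]
Then $\rho_i(x,t)\,dx$ is the image of $\rho^0_i(y)E_i(X(y,t),t)\,dy$ under $X(\cdot,t)$, and
\begin{equation}\label{formula}
c_i=\frac{c_i^0(Y)E_i}{\sum_jc_j^0(Y)E_j}\qquad\text{a.e.}
\end{equation}
\end{proposition}

\begin{proof}
1. In the open set $\{W>0\}$ the field $v$ is locally log-Lipschitz in $x$, uniformly in $t$, so trajectories exist and are unique there. Followed backward, a trajectory has finite length by \eqref{length}. So it either reaches $t=0$, or converges to a point of some $K_s$. In the second case \eqref{length} shows that its only continuation is the constant one. This proves the first statement.

2. We claim that for a.e.\ $y\notin\Omega_0$ there are arbitrarily small $R$ with
\begin{equation}\label{dense}
|K_{\tau(y)}\cap B_R(y)|>\theta|B_R|.
\end{equation}
Let $\Sigma$ be the set of $y\notin\Omega_0$ for which this fails for all $R\le1/j$, and let $B'$ be a ball of radius $R/2$ with $R\le1/j$. The sets $K_{\tau(y)}\cap B'$ with $y\in\Sigma\cap B'$ are nested and cover $\Sigma\cap B'$. Each has measure at most $2^n\theta|B'|$. Taking a minimizing sequence for $\tau$ in $\Sigma\cap B'$, we see that $\Sigma\cap B'$ has outer measure at most $2^n\theta|B'|$. Since $2^n\theta<1$, the set $\Sigma$ has no density points, and the claim follows.

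3. Let $\gamma,\gamma'$ be trajectories starting at the same point $y$. If $y\in\Omega_0$, they stay in $\{W>0\}$ and coincide. Now let $y$ be as in step 2, with $t_0=\tau(y)<T$. Both trajectories rest until $t_0$. It is enough to prove that
\begin{equation}\label{littleo}
\xi(t)=o(d_t)\qquad\text{as }t\downarrow t_0.
\end{equation}
Indeed, \eqref{twopoint}, Proposition~\ref{pr:strain} and Osgood's lemma then give $\xi=0$ for a short time, and afterwards we are in $\{W>0\}$.

Suppose $f(y,t_0)>0$. Near $(y,t_0)$ the function $\chi_{K_t}=(1-\rho)/f$ is continuous in time with values in $L^1$. So for each small $R$ as in \eqref{dense}, $(y,t)$ is thick at scale $R$ for some $t>t_0$. In particular $d_t\to0$ as $t\downarrow t_0$. Fixing one such $R$, we get from Lemma~\ref{le:thick} and \eqref{dyadic} that $\xi(t)\le Cd_t\sup_{[t_0,t]}(\xi/R)^\kappa$ for $t$ near $t_0$. This is \eqref{littleo}.

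Suppose $f(y,t_0)=0$, and let $x_0\in K_t$ be nearest to $\gamma(t)$. Then $|x_0-y|\le(1+A)d_t$, so $f(x_0,t)\le Cd_t^\alpha$. By \eqref{Fholder} and \eqref{growth}, $W(\gamma(t),t)\le Cd_t^{2+\beta}$. Proposition~\ref{pr:outrun} gives $|\gamma(t)-y|\le Cd_t^{1+\beta/2}$. As $\gamma(t)\to y$, it follows that $|\gamma(t)-y|=o(d_t)$, and so $d_t/d(y,t)\to1$. The same holds for $\gamma'$, and \eqref{littleo} follows.

4. We use the superposition principle for continuity equations with a bounded growth rate and an integrable flux \cite{Man}. It provides a measure on trajectories, with initial marginal $\rho_i^0\chi_B$, such that $\rho_i(\cdot,t)\chi_B$ is its marginal at time $t$ after weighting by $\exp\int_0^tG_i(p(\gamma(s),s))\,ds$. Since $\rho^0>0$, a trajectory starts from a.e.\ $y$, and by step 3 it is unique. This gives the formula for $\rho_i$. Finally \eqref{formula} follows because $Y(X(y,t),t)=y$.
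\end{proof}

From now on we define $c_i$ at every point by \eqref{formula}. Since $\rho_*\le\rho\le1$ in $B$, the image of Lebesgue measure on $B$ under $X(\cdot,t)$ is comparable to Lebesgue measure.

\begin{theorem}\label{th:lip}
For every $\ell>0$ there is $C_\ell$ such that, if $\dist(Y(x,t),Z)\ge\ell$, then for all $x'$
\[
|Y(x,t)-Y(x',t)|+\sum_i|c_i(x,t)-c_i(x',t)|\le C_\ell|x-x'|.
\]
\end{theorem}

\begin{proof}
We may assume that $|x-x'|$ is small. Let $\gamma,\gamma'$ be the trajectories ending at $x,x'$, and let $y=\gamma(0)$. Let $s_0$ be the supremum of the times $s\le t$ with $\xi(s)\ge d_s/2$, or $s_0=0$ if there are none. Put $\bar\xi=\max_{[s_0,t]}\xi$.

1. We claim that
\begin{equation}\label{reduce}
\max_{[0,t]}\xi+\sum_i|E_i(x,t)-E_i(x',t)|\le C\bar\xi.
\end{equation}
If $s_0>0$, there are times $s\le s_0$ arbitrarily close to $s_0$ at which both trajectories are within $3\xi(s)$ of $K_s$. By \eqref{length} and \eqref{dyadic}, on $[0,s_0]$ both have length at most $C\bar\xi$, and the integral of $p$ along each is at most $C\bar\xi^2$. On $(s_0,t]$ we have $|p(\gamma)-p(\gamma')|\le C\bar\xi\,p(\gamma)/d_s$ by Lemma~\ref{le:basic}(a). By \eqref{dyadic} this has integral at most $C\bar\xi$, and \eqref{reduce} follows.

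2. By \eqref{twopoint} and Proposition~\ref{pr:strain}, $\bar\xi\le C|x-x'|^{\nu}$ with $\nu=e^{-CT}$. So $Y$ and the $E_i$ are uniformly H\"older continuous in space. By \eqref{formula} there is $\ell'>0$, depending on $\ell$, such that the $c_i(\cdot,s)$ are uniformly H\"older continuous in $B_{2\ell'}(\gamma(s))$ for all $s\le t$. We may also assume $\bar\xi\le\ell'$.

3. We can now improve \eqref{loglip}. Let $s\in(s_0,t]$, and let $z$ lie on the segment from $\gamma(s)$ to $\gamma'(s)$. Recall that $g=\sum_ic_iG_i(p)$. Using step 2 and integrating $\nabla p$ along rays, we obtain
\[
|D^2q(z)|\le C+C\int_B\frac{|g(z')-g(z)|}{|z'-z|^n}\,dz'\le C_\ell+C\int_B\frac{|v(z')|}{|z'-z|^{n-1/2}}\,dz'.
\]
In $B_{3d_s/4}(\gamma(s))$ we have $|v|\le Cp(\gamma)/d_s$. Outside this ball $|z'-y|\le C|z'-z|$, by \eqref{length}. Hence $|D^2q(z)|\le k_1(s)$, where
\[
k_1(s):=C_\ell+Cp(\gamma(s),s)\,d_s^{-1/2}+C\int_B\frac{|v(z',s)|}{|z'-y|^{n-1/2}}\,dz'.
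\]
By \eqref{dyadic} and Lemma~\ref{le:basic}(b), $\int_{s_0}^tk_1\le C_\ell$. So $|\dot\xi|\le(k+k_1)\xi$ on $(s_0,t]$, and $\bar\xi\le C_\ell|x-x'|$. We conclude by \eqref{reduce} and \eqref{formula}.
\end{proof}

\section{Uniqueness and convergence}\label{se:unique}

\begin{theorem}\label{th:unique}
Let $(\rho_i,p)$ and $(\tilde\rho_i,\tilde p)$ be weak solutions whose data satisfy \eqref{initial} with the same set $Z$. Choose the ball $B$ for both, and let $\delta_0=\sum_i\norm{\rho_i^0-\tilde\rho_i^0}_{L^1(B)}$. Then for some constants $C,\nu>0$
\[
\sup_{t\le T}\norm{\rho-\tilde\rho}_{L^1(B)}+\int_0^T\norm{\nabla p-\nabla\tilde p}_{L^1(B)}\,dt\le C\delta_0^\nu.
\]
If $Z=\emptyset$, the same bound holds for $\sup_t\norm{\rho_i-\tilde\rho_i}_{L^1(B)}$. If the data coincide, so do the solutions.
\end{theorem}

\begin{proof}
All norms are taken in $B$. We compare the solutions in Lagrangian form near $Z$ and in Eulerian form elsewhere.

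1. Choose a Lipschitz function $0\le\zeta\le1$ which vanishes near $Z$ and equals $1$ outside a compact set $Z'\subset\Omega_0\cap\tilde\Omega_0$. If $Z=\emptyset$, take $\zeta\equiv1$ and $Z'=\emptyset$. Set
\[
a_i(x,t)=\zeta(Y(x,t))\,c_i(x,t),\qquad M_i(y,t)=(1-\zeta(y))\rho_i^0(y)E_i(X(y,t),t).
\]
Writing $X_\#$ for the push-forward of a density, we have $\rho_i=a_i\rho+X_\#M_i$. By Theorem~\ref{th:lip}, $a_i$ is Lipschitz in $x$. Define
\[
D(t)=\norm{\rho-\tilde\rho}_1+\sum_i\norm{a_i-\tilde a_i}_1+\int_{Z'}\Big(|X-\tilde X|+\sum_i|M_i-\tilde M_i|\Big)dy,
\]
and $\delta(t)=D(0)+\int_0^tD$. Note that $D(0)\le C\delta_0$.

By \eqref{dlower} there is $\ell_0>0$ such that $X(Z',t)$ stays at distance $2\ell_0$ from $K_t$. In the $\ell_0$-neighborhood of $X(Z',t)$ we have $p\ge c$, and $v$ is bounded and log-Lipschitz. The same holds for the second solution. In particular $|p(X)-p(\tilde X)|\le C|X-\tilde X|$ on $Z'$.

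2. We claim that
\begin{equation}\label{vel}
\norm{(\rho-\tilde\rho)(t)}_1+\int_0^t\big(\norm{p-\tilde p}_1+\norm{v-\tilde v}_1\big)\,ds\le C\omega(\delta(t)).
\end{equation}
The rough part of $S-\tilde S$ is not controlled in $L^1$, so we first smooth it. Let
\[
b=\sum_iM_iG_i(p(X)),\qquad\sigma=X_\#b,\qquad\tilde\sigma=\tilde X_\#b.
\]
Both $\sigma$ and $\tilde\sigma$ are bounded functions. Let $\eta_\ell=\chi_{B_\ell}/|B_\ell|$, and let $\Gamma_\ell$ be the function supported in $\overline B_\ell$ for which $-\Delta\Gamma_\ell+\eta_\ell$ is the Dirac mass at the origin. Since $\int|\Gamma_\ell|\le C\ell^2$, we can fix $\ell\le\ell_0$ so that $|\Gamma_\ell*\sigma|\le p/2$ and $|\Gamma_\ell*\tilde\sigma|\le\tilde p/2$. Then $\rho$ and $p'=p-\Gamma_\ell*\sigma$ form an expanding solution of \eqref{HS} with source $S'=S-\sigma+\eta_\ell*\sigma$. We define $\tilde p'$ and $\tilde S'$ in the same way, using $\tilde\sigma$.

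A translation by $z$ changes $\eta_\ell$ and $\Gamma_\ell$ by at most $C|z|$ in $L^1$, and changes $\nabla\Gamma_\ell$ by at most $C\omega(|z|)$. By Jensen's inequality,
\begin{equation}\label{smooth}
\norm{\eta_\ell*(\sigma-\tilde\sigma)}_1+\norm{\Gamma_\ell*(\sigma-\tilde\sigma)}_1\le CD,\qquad\norm{\nabla\Gamma_\ell*(\sigma-\tilde\sigma)}_1\le C\omega(D).
\end{equation}
Next, $S-\sigma=\sum_ia_i\rho\,G_i(p)$, while
\[
\tilde S-\tilde\sigma=\sum_i\tilde a_i\tilde\rho\,G_i(\tilde p)+\sum_i\tilde X_\#\big(\tilde M_iG_i(\tilde p(\tilde X))-M_iG_i(p(X))\big).
\]
Hence $S'-\tilde S'$ differs from $\sum_i\tilde\rho_i(G_i(p)-G_i(\tilde p))$ by at most $CD$ in $L^1$. The $G_i$ are Lipschitz and nonincreasing, so by \eqref{smooth} we can write
\[
S'-\tilde S'=-\lambda\,(p'-\tilde p')+\mathcal E,\qquad0\le\lambda(x,t)\le C,\qquad\norm{\mathcal E}_1\le CD.
\]
Applying \eqref{L1} in both orders gives $\norm{(\rho-\tilde\rho)(t)}_1+\int_0^t\norm{p'-\tilde p'}_1\le C\delta(t)$. Therefore $\int_0^t\norm{S'-\tilde S'}_1\le C\delta(t)$. Now Theorem~\ref{th:velocity}, \eqref{smooth} and Jensen's inequality yield \eqref{vel}.

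3. By \eqref{formula}, along every trajectory of $v$ we have $\frac d{dt}a_i=a_i(G_i(p)-g)$. Since $a_i$ is Lipschitz in $x$, following trajectories gives
\[
\norm{a_i(t)-a_i(s)}_{L^2}\le C\int_s^t(1+\norm v_{L^2}).
\]
So $a_i$ is continuous and belongs to $H^1(B\times(0,T))$. It satisfies
\[
\partial_ta_i+v\cdot\nabla a_i=a_i(G_i(p)-g)\qquad\text{a.e.}
\]
This holds in $\{W>0\}$ because $a_i$ is locally Lipschitz there, and elsewhere because trajectories are at rest.

Since $\tilde v\in L^2$ and $\tilde X$ changes volumes by a bounded factor, mollification shows that the chain rule holds for $a_i$ along a.e.\ trajectory $\tilde X(y,\cdot)$. Along such a trajectory
\[
\frac d{dt}(\tilde a_i-a_i)=\tilde a_i(G_i(\tilde p)-\tilde g)-a_i(G_i(p)-g)-(\tilde v-v)\cdot\nabla a_i.
\]
Because $\zeta(Y)=\sum_la_l$, we have $a_i|c_j-\tilde c_j|\le\zeta(Y)|c_j-\tilde c_j|\le2\sum_l|a_l-\tilde a_l|$. So the right side is bounded by $C(\sum_l|a_l-\tilde a_l|+|p-\tilde p|+|v-\tilde v|)$. Integrating and using \eqref{vel}, we get
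\[
\sum_i\norm{(a_i-\tilde a_i)(t)}_1\le C\omega(\delta(t)).
\]

4. For $y\in Z'$ let $\xi=\min(|X-\tilde X|,\ell_0)$, which is comparable to $|X-\tilde X|$. By step 1,
\begin{align*}
|\dot\xi|&\le C\omega(\xi)+|v-\tilde v|(\tilde X),\\
|\partial_t(M_i-\tilde M_i)|&\le C\big(|M_i-\tilde M_i|+\xi+|p-\tilde p|(\tilde X)\big).
\end{align*}
We integrate over $Z'\times(0,t)$ and use \eqref{vel} and Jensen's inequality. Together with steps 2 and 3, this gives
\[
\delta'(t)=D(t)\le C\omega(\delta(t)).
\]
By Osgood's lemma $\delta(T)\le C\delta_0^{\nu'}$ with $\nu'=e^{-CT}$. The asserted bounds now follow from \eqref{vel} and $D\le C\omega(\delta)$. If the data coincide, then $D\equiv0$ and $p=\tilde p$. So the solutions agree in $B$, and they agree outside $B$ by Lemma~\ref{le:basic}(c).
\end{proof}

Finally we return to the stiff pressure limit. By a solution of \eqref{system}, \eqref{Pm} we mean a nonnegative bounded distributional solution such that $P_m:=\rho_m^m$ belongs to $L^2(0,T;H^1_{\rm loc})$. The flux $\rho_{i,m}\nabla p_m$ is understood as $(\rho_{i,m}/\rho_m)\nabla P_m$. For the existence of such solutions see \cite{GPS,PX,J2}. The compactness argument below is that of \cite{LX,D,J1}. We include it to check that it produces solutions in the sense of Definition~\ref{def:weak}.

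\begin{corollary}\label{cor:limit}
Let $(\rho_{i,m},p_m)$ solve \eqref{system}, \eqref{Pm} with $\sup_m\norm{p_m}_\infty<\infty$. Suppose that their initial data converge in $L^1_{\rm loc}$ to data satisfying \eqref{initial}. Then \eqref{system}, \eqref{graph} has exactly one weak solution $(\rho_i,p)$ with these data. As $m\to\infty$, $\rho_{i,m}\rightharpoonup\rho_i$ weakly-$*$ in $L^\infty$ and $P_m\to p$ in $L^2(0,T;H^1_{\rm loc})$, while $p_m-P_m\to0$ uniformly.
\end{corollary}

\begin{proof}
The bound on $p_m$ implies that $(\rho_m-1)_+$, $p_m-P_m$ and $P_m(1-\rho_m)$ tend to $0$ uniformly. The total density solves $\partial_t\rho_m-\Delta P_m=S_m$. Let $0\le\phi\in C_c^\infty(\R^n)$. Testing with $\phi P_m$, which is justified by \cite[Lemma 1.5]{AL}, gives
\begin{equation}\label{energy}
\iint\phi|\nabla P_m|^2=\iint\Big(\phi S_mP_m+\tfrac12P_m^2\Delta\phi\Big)+O(1/m).
\end{equation}
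So $P_m$ is bounded in $L^2(0,T;H^1_{\rm loc})$, and $\partial_t\rho_{i,m}$ is bounded in $L^2(0,T;H^{-1}_{\rm loc})$.

Pass to a subsequence with $\rho_{i,m}\rightharpoonup\rho_i$ and $P_m\rightharpoonup p$, and denote weak limits by a bar. By \cite[Lemma 5.1]{Li}, $\rho_{i,m}\Phi(P_m)\rightharpoonup\rho_i\overline{\Phi(P)}$ for Lipschitz $\Phi$. Hence \eqref{graph} holds, and $\rho_t-\Delta p=S:=\sum_i\rho_i\overline{G_i(P)}$. On $\{p=0\}$ we have $P_m\to0$ in measure locally, so $S\ge0$ there. As in Lemma~\ref{le:expanding}, $\rho$ is nondecreasing.

Let $\Lambda=\max_iG_i(0)$ and $u=\int_0^Te^{-\Lambda t}p\,dt$. Then $\Delta u\ge e^{-\Lambda T}-\rho^0$ in $\{u>0\}$, and the right side is bounded below by a positive constant for large $|x|$. Since $u$ is bounded, comparison with paraboloids shows that $u$ has bounded support. So does $p$.

Now take $\phi=1$ near the support of $p$ in \eqref{energy}. Using the monotonicity of the $G_i$ and then \eqref{chain}, we find
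\[
\lim\iint\phi|\nabla P_m|^2=\iint\sum_i\rho_i\overline{PG_i(P)}\le\iint pS=\iint|\nabla p|^2.
\]
Hence $P_m\to p$ in $L^2(0,T;H^1_{\rm loc})$. Since $\rho_m\to1$ in measure on $\{p>0\}$ and $\nabla p=0$ a.e.\ elsewhere, the fluxes converge to $\rho_i\nabla p$. So $(\rho_i,p)$ is a weak solution. By Theorem~\ref{th:unique} it does not depend on the subsequence.
\end{proof}

\end{document}
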